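# Additive spanners in subquadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff (ICALP 2010) built $+6$ spanners with $\tilde O(n^{4/3})$ edges in $\tilde O(n^2)$ time. La and Le (2024) carried his construction over to weighted graphs, and pointed out that near-linear time is not known for any constant additive stretch. Even truly subquadratic time was not known for spanners of the standard sizes.

We give the first truly subquadratic constructions. For an unweighted graph with $n$ vertices and $m$ edges, we build a $+6$ spanner with $\tilde O(n^{4/3})$ edges and a $+4$ spanner with $\tilde O(n^{7/5})$ edges in $\tilde O(n^{1.99}+n^{7/4}m^{1/8})$ time, using fast matrix multiplication. We also prove two conditional lower bounds that hold for every constant additive stretch. Reaching $\tilde O(n^{4/3})$ edges takes $m^{5/4-o(1)}$ time, unless satisfiability of branching programs can be decided exponentially faster than by exhaustive search. Combinatorial algorithms need $n^{2-o(1)}$ time under the combinatorial $k$-clique hypothesis. We match the latter bound in weighted graphs, with a $+6W$ spanner of $\tilde O(n^{4/3})$ edges in $\tilde O(n^2)$ time.

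## 1 Introduction

Let $G$ be an undirected graph with $n$ vertices and $m$ edges. A subgraph $H$ is a *$+\beta$ spanner* of $G$ if $d_H(s,t)\le d_G(s,t)+\beta$ for all vertices $s,t$. Unweighted graphs have $+2$ spanners with $\tilde O(n^{3/2})$ edges [ACIM99], $+4$ spanners with $\tilde O(n^{7/5})$ edges [Che13], and $+6$ spanners with $O(n^{4/3})$ edges [BKMP05]. Here $\tilde O$ suppresses polylogarithmic factors. No constant stretch allows an exponent below $4/3$ [AB17].

The time needed to find these spanners is less well understood. Dor, Halperin and Zwick [DHZ00] reached $\tilde O(n^2)$ time for stretch $+2$, and Woodruff [Woo10] did so for $+6$. Knudsen [Knu17] obtained $O(n^2)$ time for $+2$ and $+8$, and noted that every known construction of nearly optimal size takes $\Omega(n^2)$ time. For stretch $+4$, the algorithms of Al-Dhalaan [Ald21] and La and Le [LL24] were improved by Qi [Qi25] to $\tilde O(\min\{mn^{3/5},n^{11/5}\})$ time. Qi asked whether quadratic time is possible. Each of these bounds is at least $n^2$ as soon as the input is larger than the desired spanner. Our first result breaks this barrier.

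**Theorem 1.** *Let $G$ be an unweighted graph. In $\tilde O(n^{1.99}+n^{7/4}m^{1/8})$ time we can construct, with high probability:*

1. *a $+6$ spanner with $\tilde O(n^{4/3})$ edges;*
2. *a $+4$ spanner with $\tilde O(n^{7/5})$ edges.*

The running time is $n^{2-\Omega(1)}$ whenever $m=n^{2-\Omega(1)}$. It is never more than $\tilde O(n^2)$, so Item 2 answers Qi's question up to logarithmic factors, by a randomized algorithm. We have not optimized the exponents.

La and Le [LL24] emphasized that near-linear time remains out of reach for every constant stretch. Our second result explains this, and also explains why Theorem 1 uses matrix multiplication. It refers to two hypotheses, both for randomized algorithms.

- **Branching program hypothesis.** There is no $c>0$ for which satisfiability of nondeterministic branching programs with $N$ variables and size $2^{cN}$ can be decided in $O(2^{(1-c)N})$ time.
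- **Combinatorial $k$-clique hypothesis** (see [ABV15]). For no $k\ge3$ and $c>0$ does a combinatorial algorithm detect a $k$-clique in an $N$-vertex graph in $O(N^{k-c})$ time. As usual, "combinatorial" informally excludes fast matrix multiplication.

The first is a weak form of an assumption of Abboud, Hansen, Vassilevska Williams and Williams [AHVW16]. We do not assume the Strong Exponential Time Hypothesis, whose refutation was recently announced (see the account in [Chu26]). Those announcements concern CNF formulas of fixed width, and we know of no comparable algorithm for branching programs.

**Theorem 2.** *For all $s\in[4/3,2)$ and $\varepsilon>0$ there is a $\delta>0$ with the following property. Let $\mathcal A$ be an algorithm that, given an unweighted graph with at most $n^{s+\varepsilon}$ edges, returns a $+n^\delta$ spanner with at most $n^{s+o(1)}$ edges with probability at least $2/3$.*

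1. *If $s<3/2$ and $\mathcal A$ runs in $O(n^{3-s-\varepsilon})$ time, then the branching program hypothesis is false.*
2. *If $\mathcal A$ is combinatorial and runs in $O(n^{2-\varepsilon})$ time, then the combinatorial $k$-clique hypothesis is false.*

For any constant stretch, Item 1 gives a conditional lower bound of $m^{5/4-o(1)}$ for size $\tilde O(n^{4/3})$, and of $m^{8/7-o(1)}$ for size $\tilde O(n^{7/5})$. Under Item 2, the running times in [DHZ00, Woo10, Knu17] have the optimal exponent among combinatorial algorithms. Two gaps remain. For graphs with slightly more than $n^{4/3}$ edges, our bounds for general algorithms are about $n^{5/3}$ and $n^{1.99}$. For spanners with $n^{3/2}$ or more edges, our lower bound covers only combinatorial algorithms.

In a weighted graph, a *$+cW$ spanner* has additive error at most $cW_{st}$ for each pair $s,t$, where $W_{st}$ is the largest weight on a shortest $s$–$t$ path [EGN21]. With $\tilde O(n^{4/3})$ edges, La and Le [LL24] obtained stretch $+6W$ in $\tilde O(mn^{2/3})$ time. In $\tilde O(n^2)$ time they obtained $+(6+\varepsilon)W_{\max}$, where $W_{\max}$ is the largest weight in the graph. With $\tilde O(n^{7/5})$ edges they obtained $+4W_{\max}$ in $\tilde O(n^{12/5})$ time. The combinatorial part of our method improves these results.

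**Theorem 3.** *Let $G$ have positive edge weights. Combinatorial algorithms construct, with high probability:*

1. *a $+6W$ spanner with $\tilde O(n^{4/3})$ edges in $\tilde O(n^2)$ time;*
2. *a $+4W$ spanner with $\tilde O(n^{7/5})$ edges in $\tilde O(n^{11/5})$ time.*

### 1.1 Techniques

#### 1.1.1 Fast construction

We keep the sampling schemes of Woodruff [Woo10] and Chechik [Che13], with the weighted stretch analysis of La and Le [LL24]. What changes is how paths are found.

Each edge gets a *cost*, roughly its rank in the adjacency list of an endpoint. A path of total cost $\nu$ passes next to one of $\tilde O(n/\nu)$ random vertices. From each of them we run $\nu$ steps of Bellman–Ford, but relax an edge of cost $\Delta$ only once every $\Delta$ steps. This finds a walk as short as any walk of cost at most $\nu$, and the walk found has few expensive edges. The total time is $\tilde O(n^2)$.

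To go faster, we first cover all paths through vertices whose balls of radius two or three are large. In the remaining graph, most edges fall into small rectangular blocks. A block can be relaxed for all sources at once by a constant number of Boolean matrix products. The other edges are relaxed only when a label changes, and rough distance estimates limit the number of changes. Saha, Xu and Ye [SXY26] also batch searches over sets of small diameter and small neighborhood. Their algorithm computes exact multi-source distances, and its time bound is at least $n^2$.

#### 1.1.2 Lower bounds

We use the spanner algorithm to shrink a search space. Each potential solution is assigned a route through a layered graph, and the route passes through many dense bipartite graphs, called *switches*. If the solution is valid, a spanner must cross one of these switches by a single edge. That edge reveals a large part of a valid solution. A sparse spanner therefore leaves few possibilities to try.

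The graph follows the obstacle product of Abboud and Bodwin [AB17]. Its routes use Behrend's spheres [Beh46] and alternate between coordinates as in Hesse [Hes03]. Average-free sets were used to enforce consistency in a satisfiability reduction by Abboud, Bringmann, Hermelin and Shabtay [ABHS22]. In our graph they let a route read the same input many times while each vertex stores only about half of it.

## 2 Preliminaries

We assume $m\ge n$. The length of a walk $\pi$ is $|\pi|$, and its largest edge weight is $W(\pi)$. We fix one shortest path for each connected pair of vertices. Claims about random samples hold with high probability for all these paths and their subpaths, by a union bound, and we assume that they hold. The letter $C$ is a large constant, and sampling probabilities are capped at $1$.

Sort the edges at each vertex by weight, breaking ties arbitrarily. The *cost* $c(e)$ is the least power of two $\Delta\ge1$ such that $e$ is among the first $\Delta$ edges of one of its endpoints. The cost of a walk is the sum of its edge costs. Let $G_\Delta$ consist of the edges of cost at most $\Delta$. It has at most $n\Delta$ edges. For a power of two $d$, it is the *$d$-light initialization* of [ABSKS20].

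Let $N^*(\pi)$ be the set of vertices joined to a vertex of $\pi$ by an edge of weight at most $W(\pi)$. The following lemma is known, and the Appendix gives a proof.

**Lemma 1** ([ABSKS20, EGN21]). *Let $d$ be a power of two. If a shortest path $\pi$ has $l$ edges outside $G_d$, then $|N^*(\pi)|=\Omega(dl)$.*

A path has *scale* $\nu$, a power of two, if $\nu/2<c(\pi)\le\nu$. Let $D_\nu$ contain each vertex independently with probability $C\log^2 n/\nu$.

**Lemma 2.** *Every shortest path has cost $O(n\log n)$. For scales $\nu=O(n\log n)$, with high probability $|D_\nu|=\tilde O(n/\nu)$, and $D_\nu$ meets $N^*(\pi)$ for any given shortest path $\pi$ of scale $\nu$.*

*Proof.* The vertices of $\pi$ lie in $N^*(\pi)$, so its edges of cost $1$ contribute at most $|N^*(\pi)|$ to $c(\pi)$. By Lemma 1, its edges of cost $2d$ contribute $O(|N^*(\pi)|)$ for each $d$. Hence $c(\pi)=O(|N^*(\pi)|\log n)$. At scale $\nu$ this gives $|N^*(\pi)|=\Omega(\nu/\log n)$, and $D_\nu$ misses this set with probability $n^{-\Omega(C)}$. The size bound follows from the Chernoff bound. ∎

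Each construction chooses a power of two $d$ and starts with $H=G_d$. Edges outside $G_d$ are *missing*. Let $R$ contain each vertex with probability $C\log n/d$, so that $|R|=\tilde O(n/d)$. If $x$ is an endpoint of a missing edge, then with high probability one of its first $d$ edges leads to a vertex $z(x)\in R$, its *center*. The edge $(x,z(x))$ is in $G_d$ and is no heavier than any missing edge at $x$. We call this setup *initialization with $d$*.

The *core* of a shortest path is its smallest subpath containing all its missing edges. The rest of the path is in $H$. It therefore suffices to bound the additive error between the ends of each nonempty core. Such a core has cost greater than $d$, and both its ends have centers.

For unweighted graphs we use three known tools.

- **Matrix products.** Let $\mathrm{MM}(a,b,c)$ be the time to multiply Boolean $a\times b$ and $b\times c$ matrices and find a witness for each nonzero entry. Witnesses cost a polylogarithmic factor, with high probability [Sei95]. By [LU18], with the dimensions in any order,
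$$\mathrm{MM}(t,t,t)=O(t^{2.4}),\qquad \mathrm{MM}(t,t^{4/5},t)=O(t^{2.24}),\qquad \mathrm{MM}(t,t^{1/2},t)=O(t^{2.05}).$$
Splitting into square products gives $\mathrm{MM}(a,b,c)=O(abc/\min\{a,b,c\}^{0.6})$.
- **Multiplicative spanners.** A subgraph with $\tilde O(n)$ edges that stretches distances by a factor $O(\log n)$ can be found in $\tilde O(m)$ time [BS07].
- **Ball sizes.** The sizes of all balls of radius two can be estimated within a factor of two in $\tilde O(m)$ time, with high probability [Coh97].

## 3 Weighted spanners

This section proves Theorem 3. Section 4 accelerates the same two algorithms.

### 3.1 Periodic search

The search takes a subgraph $F$ of $G$, a *period* $p(e)\ge c(e)$ for each edge of $F$, a *horizon* $T$, and a source $v\in V(G)$. Periods are powers of two.

Initially each neighbor $x$ of $v$ in $G$ has label $f(x)=w(v,x)$, and all other labels are infinite. In step $\tau=1,\dots,T$ we relax every edge whose period divides $\tau$. Relaxing $(x,y)$ means offering $f(x)+w(x,y)$ to $y$ and $f(y)+w(x,y)$ to $x$, using the labels from before the step. A vertex accepts an offer that lowers its label. Every accepted label keeps a pointer to the label it came from.

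A *candidate* is a walk consisting of an edge $(v,r)$ of $G$, followed by a shortest path of $G$ that starts at $r$, lies in $F$, and has total period at most $T$.

**Lemma 3.** *The final labels have the following properties.*

1. *Each finite $f(x)$ is the length of a recorded walk from $v$ to $x$. This walk has at most $1+T$ edges, of which at most $1+T/d$ are missing.*
2. *If a candidate $\pi$ ends at $x$, then $f(x)\le|\pi|$.*

*Proof.* After its first edge, a recorded walk uses its edges at strictly increasing steps. A missing edge can be used only at a multiple of $d$. This proves Item 1.

For Item 2, let $e_1,e_2,\dots$ be the edges of the candidate after $(v,r)$. Put $\tau_0=0$, and let $\tau_i$ be the first multiple of $p(e_i)$ after $\tau_{i-1}$. Then $\tau_i\le\tau_{i-1}+p(e_i)$, so every $\tau_i$ is at most $T$. By induction, after step $\tau_i$ the label at the end of $e_i$ is at most the length of the corresponding prefix. ∎

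The *standard search at scale $\nu$* uses $F=G_\nu$, $p=c$ and $T=\nu$. There are at most $n\Delta$ edges of cost $\Delta$, and each is relaxed $\nu/\Delta$ times. The search thus takes $O(n\nu\log n)$ time.

We use the labels in two ways.

- $\mathrm{Tree}(v)$ adds to $H$ the last edge of the recorded walk to each vertex, at most $n$ edges in all. Afterwards $d_H(v,x)\le f(x)$. This follows by induction on $f(x)$, because labels only decrease.
- $\mathrm{Connect}(v)$ picks, for each $u\in R$, a vertex $x$ with $z(x)=u$ that minimizes $f(x)+w(x,u)$, and adds its recorded walk if there is one. Afterwards
$$d_H(v,z(x))\le f(x)+w(x,z(x))\tag{1}$$
for every $x$ that has a center. This adds at most $|R|(1+T/d)$ missing edges and takes $O(n+|R|T)$ time.

### 3.2 $+6W$ spanners in $\tilde O(n^2)$ time

> **Algorithm 1.**
> 1. Initialize with the power of two $d\in[n^{1/3},2n^{1/3})$.
> 2. For each scale $\nu>d$ and each $v\in D_\nu$, run the standard search at scale $\nu$ from $v$, then $\mathrm{Connect}(v)$.

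**Theorem 4.** *Algorithm 1 builds a $+6W$ spanner with $\tilde O(n^{4/3})$ edges in $\tilde O(n^2)$ time.*

*Proof.* Let $\pi$ be a core of scale $\nu$ with ends $s,t$, and let $W=W(\pi)$. By Lemma 2, some $v\in D_\nu$ has an edge of weight at most $W$ to a vertex $r\in\pi$. This edge followed by the subpath from $r$ to $s$ is a candidate, so $f(s)\le W+d_G(r,s)$. Since $w(s,z(s))\le W$, inequality (1) gives
$$d_H(v,s)\le f(s)+2w(s,z(s))\le d_G(r,s)+3W.$$
The same holds for $t$. Adding the two bounds gives $d_H(s,t)\le|\pi|+6W$.

Initialization adds at most $nd$ edges. Each of the $O(\log n)$ scales adds $O(|D_\nu||R|\nu/d)=\tilde O(n^2/d^2)$ edges. The total is $\tilde O(n^{4/3})$.

At each scale the searches take $\tilde O(|D_\nu|n\nu)=\tilde O(n^2)$ time, and the calls to Connect take $\tilde O(n^{5/3})$ time. ∎

### 3.3 $+4W$ spanners in $\tilde O(n^{11/5})$ time

> **Algorithm 2.** Let $\nu_0$ be the power of two in $[n^{3/5},2n^{3/5})$.
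> 1. Initialize with the power of two $d\in[n^{2/5},2n^{2/5})$.
> 2. For each scale $\nu>\nu_0$ and each $v\in D_\nu$, run the standard search at scale $\nu$, then $\mathrm{Tree}(v)$.
> 3. For each $v\in R$, run the standard search at scale $\nu_0$, then $\mathrm{Connect}(v)$.

**Theorem 5.** *Algorithm 2 builds a $+4W$ spanner with $\tilde O(n^{7/5})$ edges in $\tilde O(n^{11/5})$ time.*

*Proof.* Let $\pi$ be a core with ends $s,t$, and let $W=W(\pi)$. If $c(\pi)>\nu_0$, choose $v$ and $r$ as in the preceding proof. Step 2 gives $d_H(s,t)\le f(s)+f(t)\le|\pi|+2W$. Otherwise the edge $(z(s),s)$ followed by $\pi$ is a candidate in Step 3. By (1), $d_H(z(s),z(t))\le|\pi|+2W$, and hence $d_H(s,t)\le|\pi|+4W$.

The three steps add $O(nd)$, $\tilde O(n^2/\nu_0)$ and $O(|R|^2(1+\nu_0/d))$ edges. Each of these is $\tilde O(n^{7/5})$.

Step 2 takes $\tilde O(n^2)$ time. In Step 3 the searches take $\tilde O(|R|n\nu_0)=\tilde O(n^{11/5})$ time, and the calls to Connect take $\tilde O(n^{9/5})$ time. ∎

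## 4 Subquadratic construction

We now prove Theorem 1. The graph $G$ is unweighted throughout this section. Put
$$g=\min\{n^{1/100},(n^2/m)^{1/8}\}.$$
Our target running time is $\tilde O(n^2/g)$. Note that $g\ge1$ and $m\le n^2/g^8$.

### 4.1 Subroutines

**Batched search.** A *block* $(X,Y)$ is a set of edges, each with one endpoint in $X$ and the other in $Y$, such that $X\cup Y$ lies in a ball of radius three in $G$. The sets $X$ and $Y$ may overlap. The period $p(X,Y)$ of a block is the least period of its edges.

**Lemma 4.** *Suppose the edges of $F$ are partitioned into blocks and $m_0$ other edges, called loose. Let $D$ be a set of sources, $J$ a subgraph of $G$, and $\lambda\ge1$ an integer. In time*
$$\tilde O\Big(|D|\big(T+|E(J)|+\lambda(n+m_0)\big)+\sum_{(X,Y)}\frac{T}{p(X,Y)}\,\mathrm{MM}(|D|,|X|,|Y|)\Big)$$
*we can compute labels for all $v\in D$ that satisfy Item 1 of Lemma 3. They also satisfy Item 2 for every candidate such that*
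$$d_J(v,x)\le \ell+\lambda\quad\text{whenever its prefix of length }\ell\text{ ends at }x.\tag{2}$$

*Proof.* Run breadth-first search (BFS) in $J$ from each source. Then run all the periodic searches together, with three changes.

- In the search from $v$, a vertex $x$ rejects offers outside the interval $[d_J(v,x)-\lambda-2,\ d_J(v,x)+2]$. Each label therefore changes $O(\lambda)$ times.
- When a label $f(x)$ is set, we schedule one offer along each loose edge $e$ at $x$. It is delivered at the next multiple of $p(e)$. Loose edges are not otherwise relaxed.
- A block $(X,Y)$ is processed at the multiples $\tau$ of its period. Let $\mu_v$ be the least label on $X$ in the search from $v$. For each $j\in\{0,\dots,8\}$, form the Boolean $D\times X$ matrix marking the finite labels equal to $\mu_v+j$. Multiply it by the $X\times Y$ matrix of block edges whose period divides $\tau$. A nonzero entry $(v,y)$ gives $y$ the offer $\mu_v+j+1$, and its witness gives the pointer. Repeat with $X$ and $Y$ exchanged.

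The time bound follows. Every accepted offer still extends an earlier label along an edge $e$ at a multiple of $p(e)$. Hence Item 1 holds, and Tree and Connect work as before.

For Item 2, consider a candidate satisfying (2), and a prefix of length $\ell$ ending at $x$. The prefix is one edge followed by a shortest path, so $\ell\le d_G(v,x)+2$. Every offer to $x$ is the length of a walk from $v$. An offer $\ell'\le\ell$ therefore satisfies
$$d_J(v,x)-\lambda-2\le\ell-2\le d_G(v,x)\le\ell'\le d_J(v,x)+2,$$
and the interval rule does not reject it.

It remains to check that the offers needed in the induction of Lemma 3 are made. Suppose $f(x)\le\ell$ after step $\tau_{i-1}$, and let $e_i$ be the next edge. If $e_i$ is loose, the offer scheduled when this label was set arrives by step $\tau_i$. Otherwise $e_i$ is in a block, say with $x\in X$. The set $X$ has diameter at most six in $G$, so $\mu_v\ge d_G(v,x)-6\ge f(x)-8$. One of the nine products at step $\tau_i$ thus makes the offer. ∎

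**Finding blocks.** Write $B_\rho(x)$ for the ball of radius $\rho$ around $x$.

**Lemma 5.** *Let $F$ be a subgraph of $G$ with an ordering of its vertices, and let $1\le a\le b$ be integers. In $O(|E(F)|+na)$ time we can partition its edges into at most $na$ loose edges and blocks of two types. With balls taken in $F$:*

1. *There are at most $n/a$ blocks of the first type. Each has $|X|=a\le|Y|\le b$, and lies in $B_2(o)$ for a vertex $o$ that precedes all of $X$.*
2. *There are at most $n/b$ blocks of the second type. Each has $|X|=b$ and lies in some $B_3(o)$. There are none if $b=n$.*

*Proof.* Repeat the following until no vertex remains. If a vertex has degree less than $a$, declare its edges loose and delete it. Otherwise let $o$ be the first remaining vertex, and let $X$ be a set of $a$ neighbors of $o$. Let $Y$ be the set of vertices with a neighbor in $X$. If $|Y|>b$, replace $X$ by $b$ vertices of $Y$ and recompute $Y$; this gives the second type. Make the remaining edges at $X$ a block, and delete $X$.

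The stated properties follow from the construction. In particular, $|Y|\ge a$ because all remaining degrees are at least $a$. Scanning the edges at the final set $X$ is paid for by their deletion. A scan that finds $|Y|>b$ can stop after $O(ab)$ edges, and this happens at most $n/b$ times. ∎

**Filtered search.** The next procedure takes a scale $\nu\ge n^{1/3}$, a radius $\rho\in\{2,3\}$, a threshold $Q\in[g\nu,n]$, and integers $a\le b$ with $a=O(\nu/g^2)$.

> **Algorithm 3.**
> 1. Sample each vertex with probability $C\log n/Q$. Add to $H$ a BFS tree of $G_\nu$ from each sampled vertex.
> 2. Obtain $F$ from $G_\nu$ by deleting all vertices within distance $\rho$ of the sample in $G_\nu$.
> 3. Declare the edges of $F$ of cost at most $\nu/g^2$ loose. Apply Lemma 5 to its other edges, with any vertex ordering.
> 4. Let $J$ be the union of $G_{\nu/g}$ and a multiplicative spanner of $G$ as in Section 2. Apply Lemma 4 with $D=D_\nu$, $p=c$, $T=\nu$ and $\lambda=\lceil Cg\log n\rceil$.

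**Lemma 6.** *Algorithm 3 adds $\tilde O(n^2/Q)$ edges to $H$ and has the following properties.*

1. *A shortest path of cost at most $\nu$ either lies in $F$, or its ends have additive error at most $2\rho$ in $H$.*
2. *Every ball of radius $\rho$ in $F$ has fewer than $Q$ vertices.*
3. *The labels satisfy both items of Lemma 3 for $F$.*
4. *The running time is $\tilde O\big(n^2/g+g^2\sum_{(X,Y)}\mathrm{MM}(n/\nu,|X|,|Y|)\big)$.*

*Proof.* The sample has $\tilde O(n/Q)$ vertices, which gives the size bound. A path of cost at most $\nu$ lies in $G_\nu$. If it loses a vertex in Step 2, its ends are joined through the root of a BFS tree with a detour of at most $2\rho$. This proves Item 1. Item 2 holds because the sample meets every ball of $G_\nu$ with at least $Q$ vertices.

A candidate has at most $g+1$ edges outside $G_{\nu/g}$. Each can be replaced by $O(\log n)$ edges of $J$. Every candidate thus satisfies (2), which proves Item 3.

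Step 1 takes $\tilde O((n/Q)\,n\nu)=\tilde O(n^2/g)$ time, and Steps 2 and 3 fit in the same bound. In Step 4 we have $|D|=\tilde O(n/\nu)$, $|E(J)|=\tilde O(n\nu/g)$ and $n+m_0=O(n\nu/g^2)$. Every block has period greater than $\nu/g^2$. Item 4 now follows from Lemma 4. ∎

**Large scales.** Both spanners treat paths of large cost in the same way.

**Lemma 7.** *Let $\nu\ge n^{3/5}$ be a scale. In $\tilde O(n^2/g)$ time we can find $\tilde O(n^2/\nu)$ edges that give additive error at most $4$ for all shortest paths of scale $\nu$.*

*Proof.* If $n/\nu<g^7$, add a BFS tree of $G$ from each vertex of $D_\nu$. By Lemma 2 the error is at most $2$. The time is $\tilde O(g^7m)=\tilde O(n^2/g)$.

Otherwise run Algorithm 3 with $\rho=2$, $Q=g\nu$, $a=\lceil\nu/g^2\rceil$ and $b=n$. Then call $\mathrm{Tree}(v)$ for all $v\in D_\nu$. This adds $\tilde O(n^2/\nu)$ edges. Paths not in $F$ have error at most $4$. Paths in $F$ have error at most $2$, as in the proof of Theorem 5.

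There are at most $n/a$ blocks, each with $|X|=a$ and $|Y|<Q$. Since $n/\nu\le n^{2/5}\le\min\{a,Q\}$, the matrix products cost, up to logarithmic factors,
$$g^2\cdot\frac na\cdot aQ\,(n/\nu)^{0.4}=\frac{g^3n^2}{(n/\nu)^{0.6}}\le\frac{n^2}{g^{1.2}}.\qquad∎$$

### 4.2 $+6$ spanners

> **Algorithm 4.**
> 1. Initialize as in Algorithm 1.
> 2. Apply Lemma 7 at every scale $\nu>n^{2/3}$.
> 3. At every scale $d<\nu\le n^{2/3}$, run Algorithm 3 with $\rho=3$, $Q=gn^{2/3}$, $a=\lceil n^{4/15}\rceil$ and $b=\lceil n^{8/15}\rceil$. Then call $\mathrm{Connect}(v)$ for all $v\in D_\nu$.

**Theorem 6.** *Algorithm 4 builds a $+6$ spanner with $\tilde O(n^{4/3})$ edges in $\tilde O(n^2/g)$ time.*

*Proof.* The parameters in Step 3 are admissible, since $\nu/g^2\ge n^{1/3-1/50}\ge n^{4/15}$.

Consider a core of scale $\nu$. If $\nu>n^{2/3}$, its error is at most $4$. Otherwise Lemma 6 applies. Either its error is at most $2\rho=6$, or it lies in $F$. In the last case the proof of Theorem 4 applies unchanged and gives error at most $6$.

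The size bound follows from Lemmas 6 and 7 and the count in Theorem 4.

For the time, it remains to bound the sum in Lemma 6. Here $n/\nu\le n^{2/3}$. For blocks of the first type, split the sources into $O(n^{2/15})$ groups of size $b$. These blocks contribute
$$O\Big(\frac na\cdot n^{2/15}\cdot b^{2.05}\Big)=O(n^{1.96}).$$
A block of the second type has $|Y|<gn^{2/3}$. Split $Y$ into $O(g)$ parts of size $n^{2/3}$, and note that $b=O((n^{2/3})^{4/5})$. These blocks contribute
$$O\Big(\frac nb\cdot g\cdot(n^{2/3})^{2.24}\Big)=O(gn^{1.96}).$$
The products therefore take $\tilde O(g^3n^{1.96})$ time. This is $\tilde O(n^2/g)$ because $g^4\le n^{0.04}$. ∎

### 4.3 $+4$ spanners

Step 3 of Algorithm 2 has too many sources for the preceding analysis. We compensate by giving larger blocks longer periods. In this subsection, balls are taken in $G_{\nu_0}$.

> **Algorithm 5.**
> 1. Initialize as in Algorithm 2, and apply Lemma 7 at every scale $\nu>\nu_0$.
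> 2. Let $Q=g\nu_0$. Sample each vertex with probability $C\log n/Q$, and add a BFS tree of $G_{\nu_0}$ from each sampled vertex.
> 3. Order the vertices by increasing estimate of $|B_2(x)|$. Apply Lemma 5 to $F=G_{\nu_0}$ with $a=\lceil n^{0.39}\rceil$ and $b=n$.
> 4. Give each loose edge period $c(e)$. For an edge in a block $(X,Y)$, round $\max\{c(e),|Y|/g\}$ up to a power of two and use this as its period.
> 5. Let $J$ be the output of Algorithm 4. Apply Lemma 4 with $D=R$, $T=81\nu_0$ and $\lambda=6$. Call $\mathrm{Connect}(v)$ for all $v\in R$.

**Theorem 7.** *Algorithm 5 builds a $+4$ spanner with $\tilde O(n^{7/5})$ edges in $\tilde O(n^2/g)$ time.*

*Proof.* Step 1 handles cores of cost greater than $\nu_0$. Let $\pi$ be any other core, with ends $s,t$. It lies in $F$. If $\bigcup_{x\in\pi}B_2(x)$ has at least $Q$ vertices, it contains a vertex sampled in Step 2, and the error is at most $4$.

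Suppose the union is smaller. A vertex is within distance two of at most five vertices of a shortest path, so $\sum_{x\in\pi}|B_2(x)|\le5Q$. An edge of $\pi$ in a block $(X,Y)$ has an endpoint $x\in X$. By Lemma 5 and the choice of ordering,
$$|Y|\le|B_2(o)|\le4|B_2(x)|.$$
Each vertex is an endpoint of at most two edges of $\pi$. The sum of $|Y|$ over the block edges of $\pi$ is therefore at most $40Q$, and the total period of $\pi$ is at most $c(\pi)+80Q/g\le T$. Thus $(z(s),s)$ followed by $\pi$ is a candidate. It satisfies (2) because $J$ is a $+6$ spanner. As in Theorem 5, the error is at most $4$.

Step 2 adds $\tilde O(n^2/Q)$ edges, and the other steps are counted as in Theorem 5. The size is $\tilde O(n^{7/5})$.

Steps 1–4 and the construction of $J$ take $\tilde O(n^2/g)$ time. Apart from matrix products, the search takes $\tilde O(n^{3/5}(n^{4/3}+na))=\tilde O(n^{1.99})$ time. The calls to Connect take $\tilde O(n^{9/5})$ time. A block is processed $O(Q/|Y|)$ times. Since $|X|=a\le|Y|$, each processing costs $\tilde O(n^{3/5}|Y|a^{0.4})$. Over all blocks this gives
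$$\tilde O\Big(\frac na\cdot Q\,n^{3/5}a^{0.4}\Big)=\tilde O(gn^{1.966})=\tilde O(n^2/g).\qquad∎$$

Since $n^2/g=\max\{n^{1.99},n^{7/4}m^{1/8}\}$, Theorems 6 and 7 prove Theorem 1.

## 5 Lower bounds

This section proves Theorem 2. Its notation is independent of the preceding sections.

### 5.1 From verifiers to graphs

Fix a constant integer $r\ge2$, and put $D=4r+2$ and $\theta=1/(8Dr)$. Let $M$ be a large integer and let $L=\lceil(DM)^{1/(D-2)}\rceil$. The vectors of $\{1,\dots,L\}^D$ have at most $DL^2$ different norms. Hence we can find a set $U$ of $M$ such vectors with the same Euclidean norm.

Our alphabet is $\Sigma=U\times U$, of size $M^2$. An *input* is a tuple $x\in\Sigma^r$. We write $x_j=(a_j,u_j)$ and call $u_j$ the *direction* of $x_j$.

A *verifier* has state sets $Z_0,\dots,Z_h$ with $Z_0=Z_h=\{\bot\}$. Step $i\in\{1,\dots,h\}$ *reads* a set $I_i\subseteq\{1,\dots,r\}$ of coordinates. It has a transition relation $\Phi_i(\xi)\subseteq Z_{i-1}\times Z_i$ for each $\xi\in\Sigma^{I_i}$. A *run on $x$* is a sequence of states $\sigma_0,\dots,\sigma_h$ with $(\sigma_{i-1},\sigma_i)\in\Phi_i(x|_{I_i})$ for all $i$.

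One step, neither first nor last, is the *switch*. It reads nothing, and its relation is denoted $\Phi^*$. The verifier has *width $b$* if all state sets have size at most $b$, and every other step satisfies $M^{|I_i|}|\Phi_i(\xi)|\le b$ for all $\xi$.

**The graph.** Given an integer $\beta\ge1$, repeat the verifier $K=\beta+1$ times, and number the steps $1,\dots,Kh$. Let $t_{ij}$ count the steps among the first $i$ that read coordinate $j$. A *position* is an $r$-tuple of vectors in $\{1,\dots,(Kh+1)L\}^D$. Layer $i$ has a vertex $(i,p,\sigma)$ for each position $p$ and each state $\sigma\in Z_i$.

For each step $i$, position $p$, and choice of $(u_j)_{j\in I_i}\in U^{I_i}$, put
$$a_j=p_j-t_{i-1,j}\,u_j\qquad(j\in I_i).$$
Suppose all these $a_j$ lie in $U$. Let $p'$ be obtained from $p$ by adding $u_j$ to $p_j$ for each $j\in I_i$. For each $(\sigma,\sigma')\in\Phi_i\big((a_j,u_j)_{j\in I_i}\big)$, create a *link* between $(i-1,p,\sigma)$ and $(i,p',\sigma')$. A switch link is a single edge. Every other link is a new path of length $\beta+1$.

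An input $x$ has position $p^i(x)=(a_j+t_{ij}u_j)_{j=1}^r$ in layer $i$. Note that $i$, $p^i(x)$ and the $r$ directions together determine $x$.

**Lemma 8.** *Suppose $\beta,h\le M^\theta$ and $M$ is large enough.*

1. *The graph has at most $M^{r+1}b$ vertices and at most $M^{r+1}(b+|\Phi^*|)$ edges.*
2. *If there is a run on $x$, then every $+\beta$ spanner contains a switch edge between $(i-1,p^i(x),y)$ and $(i,p^i(x),z)$ for some $i,y,z$, where $(y,z)$ is the switch transition of a run on $x$.*

*Proof.* Since $Dr/(D-2)=r+1/2$, there are $O((\beta h)^{Dr}M^{r+1/2})$ positions. There are $O(\beta h)$ steps. At each position, a switch has $|\Phi^*|$ edges, and any other step has at most $b$ links of length $\beta+1$. Item 1 follows because $\beta^2h(\beta h)^{Dr}\le M^{\theta(3+2Dr)}=o(M^{1/2})$.

For Item 2, repeating a run on $x$ gives a path from $(0,p^0(x),\bot)$ to $(Kh,p^{Kh}(x),\bot)$ with one link per step. The spanner contains a simple path $\pi$ between these vertices that is longer by at most $\beta$.

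The links of each step form a cut separating the ends of $\pi$, so $\pi$ uses an odd number of them. Two extra links outside the switches would add $2\beta+2$ to its length. Thus $\pi$ crosses every step other than a switch exactly once, in the forward direction. Moreover, it uses several edges in at most $\beta/2<K$ switches. Some switch is therefore crossed by a single edge.

Switch edges do not change the position. Let $t=t_{Kh,j}$. Along $\pi$, coordinate $j$ increases by $t$ vectors of $U$, and their sum is $tu_j$. For $u\in U$ we have $\langle u,u_j\rangle\le\|u_j\|^2$, with equality only if $u=u_j$. All $t$ vectors thus equal $u_j$. It follows that $\pi$ has position $p^i(x)$ in every layer $i$, and each of its links reads the true symbols of $x$. In a repetition whose switch is crossed by a single edge, the states of $\pi$ form a run on $x$. ∎

**Parameters.** Given $s$ and $\varepsilon$, choose a sufficiently large constant integer $\kappa\ge13/\varepsilon$. Let $q$ be the even integer with
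$$(s-1)\kappa+4\le q<(s-1)\kappa+6,$$
and put $r=\kappa-q-3$. Since $r>(2-s)\kappa-9$, we may assume $r\ge2$. Since $r-q>(3-2s)\kappa-15$, we may assume $r\ge q+2$ when $s<3/2$. Set $\delta=\theta/\kappa$ and $\beta=\lfloor M^\theta\rfloor$.

Both verifiers below have width $M^{q+2}$ and $|\Phi^*|\le M^{2q}$. Their relations can be listed directly within these bounds, so the graph can be built in $\tilde O(M^{r+2q+1})$ time. Add isolated vertices until $n=M^{r+q+3}=M^\kappa$. Then $\beta=\lfloor n^\delta\rfloor$, and the number of edges is at most
$$2M^{r+2q+1}\le2M^{s\kappa+4}\le n^{s+\varepsilon}.$$
We can therefore run $\mathcal A$. Since $s\kappa\le r+2q-1$, with probability at least $2/3$ it returns a $+\beta$ spanner $H$ with
$$|E(H)|\le M^{r+2q-1+o(1)}.\tag{3}$$

### 5.2 General algorithms

*Proof of Item 1 of Theorem 2.* A nondeterministic branching program is an acyclic digraph with a start node, an accepting node, and a literal on each arc. An assignment satisfies it if some path from the start node to the accepting node has only true literals. Its size $S$ is the number of nodes and arcs.

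Let $c=\theta/(2(2r+q))$, and take a program with $N$ variables and size $S\le2^{cN}$. After adding $O(1)$ unused variables, we have $2^N=M^{2r+q}$ for a power of two $M$. Then $S\le M^{\theta/2}$. Split an assignment into $r$ groups of $2\log_2M$ bits, viewed as an input $x\in\Sigma^r$, and a last group $z$ of $q\log_2M$ bits. Use the following verifier.

1. Read $x_1,\dots,x_q$ in one step, and move to the state $y=(u_1,\dots,u_q)$.
2. The switch moves from any $y$ to any state $(z,\text{start})$.
3. Make $S$ sweeps, each reading $x_1,\dots,x_r$ one at a time. A state is a pair consisting of $z$ and a node of the program. On reading $x_j$, the node may stay fixed, or follow an arc whose literal belongs to $x_j$ or $z$ and is true. The value $z$ is kept.
4. Move to $\bot$ if the node is accepting.

The width is at most $M^{q+1}S\le M^{q+2}$, and $h=rS+3\le M^\theta$. There is a run on $x$ that chooses $z$ exactly when $(x,z)$ satisfies the program.

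Compute $H$. Each switch edge of $H$ specifies a layer, a position, $q$ directions and a value $z$. Try all $M^{r-q}$ choices of the other directions. For each choice that yields an input $x$, test the assignment $(x,z)$. By Lemma 8, this finds a satisfying assignment if one exists.

By (3), the tests take $S\cdot M^{2r+q-1+o(1)}$ time. Building the graph takes $\tilde O(M^{2r+q-1})$ time, since $r\ge q+2$. Finally,
$$2r+q=2\kappa-q-6>(3-s)\kappa-12,$$
so $\mathcal A$ takes $O(M^{(3-s-\varepsilon)\kappa})=O(M^{2r+q-1})$ time. The total is $O(M^{2r+q-1/2})$, which is $O(2^{(1-c)N})$. ∎

### 5.3 Combinatorial algorithms

*Proof of Item 2 of Theorem 2.* Let $k=r+q$, and let $\Gamma$ be an $N$-vertex instance of $k$-clique. Put $M=\lceil\sqrt N\rceil$. After adding isolated vertices, identify $V(\Gamma)$ with $\Sigma$. Use the following verifier, in which $y$ and $z$ are tuples of $q/2$ vertices.

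1. Move from $\bot$ to any $y$.
2. Read $x_1,\dots,x_r$ one at a time. Keep the state $y$, and allow the step only if $x_j$ is adjacent to all of $y$.
3. The switch moves from $y$ to $z$ if together they form a $q$-clique.
4. Repeat Step 2 with $z$ in place of $y$, and then move to $\bot$.

There are $M^q$ tuples, so the width is at most $M^{q+1}$ and $|\Phi^*|\le M^{2q}$. Also $h=2r+3$.

Compute $H$. For each of its switch edges, with states $y$ and $z$, try all $M^r$ choices of directions. For each resulting input $x$, test whether $(x,y,z)$ is a $k$-clique.

Suppose $\Gamma$ has a $k$-clique, and let $x$ list $r$ of its vertices. Then there is a run on $x$. Lemma 8 gives a switch edge of $H$ whose states $y,z$ form a $q$-clique and are adjacent to all of $x$. Since $x$ is itself a clique, the test of $(x,y,z)$ succeeds.

By (3), the tests take $M^{2k-1+o(1)}$ time. Building the graph takes $\tilde O(M^{2k-1})$ time, since $r\ge2$. As $2\kappa=2k+6$, the call to $\mathcal A$ takes $O(M^{(2-\varepsilon)\kappa})=O(M^{2k-1})$ time. The total is $N^{k-1/2+o(1)}$, and everything outside the call to $\mathcal A$ is combinatorial. ∎

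## A Appendix

*Proof of Lemma 1.* Assume $l\ge1$. Let the edges of $\pi$ outside $G_d$ have weights $w_1,\dots,w_l$ in order, and let $x_j$ be the first endpoint of the $j$th one. Let $S_j$ contain the other ends of the first $d$ edges at $x_j$. These edges weigh at most $w_j$, so $S_j\subseteq N^*(\pi)$ and $|S_j|=d$.

Call $j$ *good* if $j=1$ or $w_j\le w_{j-1}$. Reversing $\pi$ if necessary, we may assume that at least $l/2$ indices are good. If $i<j$ are good and $S_i\cap S_j\ne\emptyset$, then
$$w_i+\dots+w_{j-1}\le d_G(x_i,x_j)\le w_i+w_j\le w_i+w_{j-1}.$$
Weights are positive, so $j\le i+2$. Each vertex thus lies in at most three sets $S_j$ with $j$ good, and $|N^*(\pi)|\ge dl/6$. ∎
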